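\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Orb}{\operatorname{Orb}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\zero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{On orbit equivalence rigidity of shifts on a Cantor set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the partition of the full $\Z^d$-shift into orbits determines the acting group. If a countable group acts by homeomorphisms with the same orbits, and acts freely wherever the shift does, then it is isomorphic to $\Z^d$, by an isomorphism that matches the stabilizers of all periodic points. For faithful actions of nilpotent groups no freeness is needed. Nothing is assumed about the orbit cocycles, and the result holds for every nontrivial shift of finite type with a safe symbol. In particular, for $d\geq2$ such a shift is not orbit equivalent to any homeomorphism, which answers a question of Kang and Jackson.
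\end{abstract}

\section{Introduction}

How much do the orbits of a group action remember about the group? For amenable groups the known answers are mostly negative. In ergodic theory, the Rokhlin lemma of Ornstein and Weiss \cite{O-W} implies that all free ergodic probability measure preserving actions of infinite amenable groups are orbit equivalent. In Borel dynamics, every action of a countable abelian group has the orbits of a single automorphism \cite{G-J}. In Cantor dynamics, every free minimal action of $\Z^d$ is orbit equivalent to a minimal homeomorphism \cite{G-M-P-S}.

Rigidity has been found in two situations. One is that of non-amenable groups, as in Popa's superrigidity theorem for Bernoulli shifts \cite{Po}. The other is that of \emph{continuous} orbit equivalence, where the orbit cocycles are required to be continuous; see \cite{B-T}, \cite{Li} and, for full shifts, \cite{C-J}. This requirement amounts to replacing the full group by the topological full group. The latter is dense in the former in the uniform topology \cite{Me}, but it is countable, and it carries much more information. Without continuity of the cocycles, the closest result known to us is that of Boyle and Handelman \cite{B-H}: orbit equivalent irreducible $\Z$-shifts of finite type are flow equivalent. There both actions are assumed to be shifts of the same group.

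We show that plain orbit equivalence can determine an amenable acting group among all countable groups. A point is called \emph{free} if its stabilizer under the shift is trivial, and \emph{periodic} if its orbit is finite.

\begin{theorem}\label{main}
Let $X$ be a full $\Z^d$-shift on at least two symbols or, more generally, a nontrivial $\Z^d$-shift of finite type with a safe symbol. Let a countable group $\Lambda$ act on $X$ by homeomorphisms with the same orbits as the shift. Suppose that either
\begin{enumerate}
\item[(a)] every free point has trivial stabilizer in $\Lambda$, or
\item[(b)] $\Lambda$ is locally nilpotent and acts faithfully.
\end{enumerate}
Then there is an isomorphism $\iota:\Lambda\to\Z^d$ such that $\iota(\Stab_\Lambda(p))=\Stab_{\Z^d}(p)$ for every periodic point $p$.
\end{theorem}

Some hypothesis on $\Lambda$ is necessary, since the topological full group of the shift has the same orbits as the shift.

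Kang and Jackson \cite[Question 2.12]{K-J} asked whether the theorem of \cite{G-M-P-S} extends to every continuous action of $\Z^d$ on a Cantor set. Part (b), applied to the faithful quotient of $\Z^k$, gives a negative answer.

\begin{corollary}\label{rank}
A shift $X$ as in Theorem \ref{main} is not orbit equivalent to any action of $\Z^k$ with $k<d$, nor to any faithful action of $\Z^k$ with $k>d$.
\end{corollary}

The limits of the result should be stated. Theorem \ref{main} recovers the group and the periodic data; it does not assert that the two actions are conjugate. Our arguments use finite orbits, and they do not decide whether every \emph{free minimal} Cantor action of an amenable group is orbit equivalent to a homeomorphism.

The proof consists of counting along discrete orbits. In Section 2 we construct a homomorphism from the whole full group onto $\Z^d$ (Theorem \ref{index}). It is an analog of the index map of \cite{G-P-S}, which is defined on the topological full group of a minimal homeomorphism. In Section 3 we show that orbit equivalence carries F\o lner sets to F\o lner sets of the same quality (Theorem \ref{iso}). A similar monotonicity is known in ergodic theory for integrable cocycles \cite{D-K-L-T}. Theorem \ref{main} is proved in Section 4. In the last section we show that $\Z$ is the only virtually indicable group whose full shift is orbit equivalent to a homeomorphism (Theorem \ref{single}).

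\medskip\noindent{\bf Background.}
Two actions on Cantor sets are \emph{orbit equivalent} if some homeomorphism maps the orbits of one onto the orbits of the other. We use this homeomorphism to identify the two spaces. The \emph{full group} of an action consists of all homeomorphisms $\varphi$ with $\varphi x\in\Orb(x)$ for every $x$. Such a $\varphi$ permutes each orbit.

Let $A$ be a finite alphabet containing $0$. A countable group $G$ acts on $A^G$ by $(gx)(h)=x(hg)$. We write $\zero$ for the zero configuration. For $F\subset G$, let $x^F$ be equal to $x$ on $F$ and to $0$ elsewhere. A subshift $X$ has the \emph{safe symbol} $0$ if $x^F\in X$ for all $x\in X$ and $F\subset G$. It is \emph{nontrivial} if $X\neq\{\zero\}$. Full shifts and hard-core shifts are examples.

Suppose that $G$ is infinite and finitely generated, with a right-invariant word metric, and that $X$ is a nontrivial shift of finite type with a safe symbol. Let $r_0\geq1$ bound the diameters of the forbidden patterns. Then configurations from $X$ whose supports are at mutual distances greater than $r_0$ can be superimposed, and the result lies in $X$. We fix a nonzero symbol $*$ occurring in $X$. Placing $*$ on any set whose points are at mutual distances greater than $r_0$, and $0$ elsewhere, gives a point of $X$. It also follows that $X$ is a Cantor set.

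For $G=\Z^d$ we denote the shift by $\sigma^v$, its full group by $[\sigma]$, and the stabilizer of $p$ by $L(p)$. A homomorphism $\chi:\Z^d\to\Z$ is \emph{primitive} if it is onto.

We shall use the index of a commensurated set (see, for example, \cite{Co}). Let $\varphi$ be a permutation of a set $O$, and let $W\subset O$. If $\varphi^{-1}W\triangle W$ is finite, we say that $\varphi$ \emph{commensurates} $W$ and put
$$I_W(\varphi)=\sum_{x\in O}\bigl(1_W(\varphi x)-1_W(x)\bigr).$$
The map $I_W$ is a homomorphism on the group of such permutations. It is additive in $W$, and it vanishes when $W$ is finite. Hence it does not change when $W$ is changed by a finite set. If $\psi$ commutes with $\varphi$, then $I_{\psi W}(\varphi)=I_W(\varphi)$.

For $\varphi$ in the full group and a clopen set $U$, put
$$f_{\varphi,U}=1_U\circ\varphi-1_U.$$
This function is continuous, so it depends on finitely many coordinates, however irregular the cocycle of $\varphi$ may be. It vanishes on every invariant set that is contained in $U$ or disjoint from $U$.

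\section{Index map on the full group}

In this section $X\subset A^{\Z^d}$ is a nontrivial shift of finite type with a safe symbol.

Let $p\neq\zero$ be a periodic point with orbit $P$, and let $\chi$ be primitive. The \emph{wall} defined by $p$ and $\chi$ is the configuration
$$w=w(p,\chi)=p^{\{\chi\geq0\}}.$$
A vector fixing $w$ preserves the minimum of $\chi$ on the support of $w$, so it lies in $\ker\chi$, and then it fixes $p$. Thus $L(w)=L(p)\cap\ker\chi$. Set
\begin{equation}\label{ae}
a=[\ker\chi:L(w)],\qquad e=[\Z:\chi(L(p))],\qquad\text{so that }|P|=ae.
\end{equation}
The orbit $O=O(p,\chi)$ of $w$ has exactly $a$ points $\sigma^vw$ for each value of $\chi(v)$. These points tend to $\zero$ as $\chi(v)\to-\infty$ and approach $P$ as $\chi(v)\to+\infty$. In particular, a clopen set disjoint from $P\cup\{\zero\}$ meets $O$ in a finite set.

Take a clopen set $U\supset P$ with $\zero\notin U$, and put $W=U\cap O$. Every $\varphi\in[\sigma]$ commensurates $W$, because $f_{\varphi,U}$ vanishes on $P\cup\{\zero\}$. The set $W$ differs from $\{\sigma^vw:\chi(v)\geq0\}$ by a finite set. Therefore
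$$J_{p,\chi}=\frac1a\,I_W:[\sigma]\to\mathbb Q$$
is a homomorphism that does not depend on $U$, and $J_{p,\chi}(\sigma^v)=\chi(v)$.

\begin{theorem}\label{index}
There is a homomorphism $\iota:[\sigma]\to\Z^d$ such that $\iota(\sigma^v)=v$ for all $v$, and
$$J_{p,\chi}(\varphi)=\chi(\iota(\varphi))$$
for all $\varphi\in[\sigma]$, all periodic $p\neq\zero$, and all primitive $\chi$.
\end{theorem}

\noindent\textsf{Proof.}
Fix $\varphi$ and omit it from the notation. We show (i) that $J_{p,\chi}$ does not depend on $p$, (ii) that it is additive in $\chi$, and (iii) that it is given by an integer vector.

We use two formulas. If $K$ has finite index in $L(w)$, then
\begin{equation}\label{wall}
\sum_{v\in\Z^d/K}f_{\varphi,U}(\sigma^vw)=[\ker\chi:K]\,J_{p,\chi}.
\end{equation}
Next, suppose that $K\subset L(y)$ and that one of the conditions $\sigma^vy\in U$, $\sigma^vy\notin U$ holds for only finitely many $v\in\Z^d/K$. Then
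\begin{equation}\label{zero}
\sum_{v\in\Z^d/K}f_{\varphi,U}(\sigma^vy)=0.
\end{equation}
Indeed, if the condition never holds, then all terms vanish. Otherwise $[L(y):K]$ is finite, and the sum is $[L(y):K]$ times the index of a finite or cofinite subset of $\Orb(y)$.

(i) Let $p,q\neq\zero$ be periodic. Choose $U$ containing both orbits but not $\zero$, and write $f=f_{\varphi,U}$. Take $t\in L(p)$ with $n=\chi(t)$ large. Let $y$ be equal to $q$ on $\{\chi\leq0\}$, to $p$ on $\{\chi\geq n\}$, and to $0$ in between. For large $n$ we have $y\in X$, and no translate of the window of $f$ meets both half-spaces. Since $f(\zero)=0$,
$$f(\sigma^vy)=f(\sigma^vw(q,-\chi))+f(\sigma^{v-t}w(p,\chi))\qquad(v\in\Z^d).$$
Sum over $\Z^d/K$, where $K=L(p)\cap L(q)\cap\ker\chi$. By (\ref{wall}) and (\ref{zero}), we get $J_{q,-\chi}+J_{p,\chi}=0$. Hence $J_\chi:=J_{p,\chi}$ does not depend on $p$, and $J_{-\chi}=-J_\chi$.

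(ii) Let $d\geq2$, let $\chi_1,\chi_2$ be two members of a basis of $\operatorname{Hom}(\Z^d,\Z)$, and put $\chi_3=-\chi_1-\chi_2$. Choose a periodic $p\neq\zero$, a clopen $U\supset\Orb(p)$ with $\zero\notin U$, and $m\geq1$ with $m\Z^d\subset L(p)$. For a positive multiple $n$ of $m$, let
$$y_n=p^{\Delta_n},\qquad\Delta_n=\{\chi_1\geq0,\ \chi_2\geq0,\ \chi_3\geq-n\}.$$
Put $K_i=m\Z^d\cap\ker\chi_i$ and $K=K_1\cap K_2$. The map $(\chi_1,\chi_2):\Z^d/K\to\Z^2$ has fibers of size $m^{d-2}$, and it sends $\Delta_n$ to a triangle. Thus (\ref{zero}) applies to $y_n$ and $K$.

A term of this sum vanishes unless the image of $v$ lies within a bounded distance of a side of the triangle. The number of terms near the vertices is bounded independently of $n$. Near the $i$-th side and away from the vertices, $y_n$ coincides with a translate of $w(p,\chi_i)$. The corresponding terms are periodic under $K_i/K\cong\Z$, and the side consists of $n/m$ periods. By (\ref{wall}), one period contributes $m^{d-1}J_{\chi_i}$. Consequently,
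$$0=n\,m^{d-2}\,(J_{\chi_1}+J_{\chi_2}+J_{\chi_3})+O(1).$$
Letting $n\to\infty$, we obtain $J_{\chi_1+\chi_2}=J_{\chi_1}+J_{\chi_2}$.

(iii) Define $\iota(\varphi)\in\mathbb Q^d$ by requiring $J_\chi=\chi(\iota(\varphi))$ for the coordinate functionals. If this equality holds on a basis, then by (i) and (ii) it still holds after we change the sign of one member or add one member to another. These operations generate $GL_d(\Z)$, and every primitive $\chi$ belongs to a basis. So the equality holds for all primitive $\chi$. Clearly $\iota$ is a homomorphism and $\iota(\sigma^v)=v$.

For a prime $\ell>r_0$, let $p_\ell$ have the symbol $*$ on $\ell\Z^d$ and $0$ elsewhere. For this point $a=\ell^{d-1}$, so $\ell^{d-1}J_\chi\in\Z$. Using two different primes, we get $J_\chi\in\Z$. Hence $\iota(\varphi)\in\Z^d$.
\hfill$\square$

\medskip\noindent{\bf Remark.}
(1) No such map exists on the full group of a minimal homeomorphism $T$, because $T$ is a product of three involutions from its full group \cite{B-M}.

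(2) Theorem \ref{index} does not come from automatic continuity of cocycles. Every nonempty open subset of $X$ contains two points of one orbit, and so it supports a nontrivial involution from $[\sigma]$. Infinite products of such involutions, with disjoint supports shrinking to a point, give uncountably many elements of $[\sigma]$. Only countably many of them have continuous cocycles.

\section{Isoperimetry and growth}

The next theorem is not restricted to $\Z^d$. Let $S$ be a finite symmetric generating set of $G$. For finite $F\subset G$, put $\partial F=\{g\in F:Sg\not\subset F\}$.

\begin{theorem}\label{iso}
Let $G$ be an infinite, finitely generated, torsion-free group, and let $X\subset A^G$ be a nontrivial shift of finite type with a safe symbol. Suppose that $\Lambda$ acts on $X$ by homeomorphisms with the same orbits, and that every free point has trivial stabilizer in $\Lambda$. Then for every finite $\Sigma\subset\Lambda$ there is a constant $C$ with the following property. For every finite $F\subset G$ there is a finite $E\subset\Lambda$ such that
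$$\bigl||E|-|F|\bigr|\leq C|\partial F|\qquad\text{and}\qquad|\lambda E\triangle E|\leq C|\partial F|\quad(\lambda\in\Sigma).$$
\end{theorem}

\noindent\textsf{Proof.}
Let $p$ have the symbol $*$ on a maximal set of points at mutual distances greater than $r_0$, and $0$ elsewhere. The closure of $Gp$ does not contain $\zero$, so there is a clopen set $U\supset Gp$ with $\zero\notin U$. Choose a ball $B$ around the identity such that $1_U$ and all $f_{\lambda,U}$, $\lambda\in\Sigma$, depend only on the coordinates in $B$.

Put $x=p^F$. If $Bg\subset F$, then $gx$ agrees with $gp$ on $B$; hence $g\in F$, $gx\in U$, and $f_{\lambda,U}(gx)=0$. If $Bg\cap F=\emptyset$, then $gx$ agrees with $\zero$ on $B$; hence $g\notin F$, $gx\notin U$, and $f_{\lambda,U}(gx)=0$. For any other $g$, the ball $Bg$ meets $\partial F$. There are at most $|B|\,|\partial F|$ such elements $g$.

Set $C=|B|$ and $E=\{\mu\in\Lambda:\mu x\in U\}$. If $x=\zero$, then $E=\emptyset$ and $|F|\leq C|\partial F|$. Otherwise $x$ has nonempty finite support, so it is free because $G$ is torsion-free. Then $g\mapsto gx$ and $\mu\mapsto\mu x$ are both bijections onto $\Orb(x)$. Thus $|E|$ is the number of $g$ with $gx\in U$, and $|\lambda E\triangle E|=|E\triangle\lambda^{-1}E|$ is the number of $g$ with $f_{\lambda,U}(gx)\neq0$. Both inequalities follow.
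\hfill$\square$

\medskip
We pass from isoperimetry to growth by the averaging argument of Coulhon and Saloff-Coste \cite{C-S}.

\begin{corollary}\label{growth}
Under hypothesis (a) of Theorem \ref{main}, the balls of radius $r$ in any finitely generated subgroup of $\Lambda$ have $O(r^d)$ elements.
\end{corollary}

\noindent\textsf{Proof.}
Let $\Sigma$ be a finite symmetric generating set of the subgroup, and let $B_r$ be the ball of radius $r$. Apply Theorem \ref{iso} to $F=[1,n]^d$. For large $n$ we get a set $E$ with $n^d/2\leq|E|\leq2n^d$ and $|\mu E\triangle E|\leq C'rn^{d-1}$ for all $\mu\in B_r$, where $C'$ does not depend on $n$ and $r$. If $n\geq4C'r$, then $|\mu E\cap E|\geq|E|/2$ for $\mu\in B_r$. On the other hand, $\sum_{\mu\in\Lambda}|\mu E\cap E|=|E|^2$. Hence $|B_r|\leq2|E|\leq4n^d$, and we may take $n=O(r)$.
\hfill$\square$

\section{Rigidity of the acting group}

In this section we prove Theorem \ref{main}. We first show that $\Lambda$ is abelian, using orbits of prime size. Then we show that the index map restricts to an isomorphism on $\Lambda$. Under either hypothesis the action is faithful, so we regard $\Lambda$ as a subgroup of $[\sigma]$.

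\medskip\noindent{\bf Orbits of prime size.}

\begin{lemma}\label{primes}
(1) The points whose orbits have prime size are dense in $X$.

(2) For all large primes $\ell$ there are orbits $Q_\ell$ of size $\ell$ such that every limit of points $x_i\in Q_{\ell_i}$, with $\ell_i\to\infty$, is free.
\end{lemma}

\noindent\textsf{Proof.}
Fix an injective homomorphism $\pi:\Z^d\to\mathbb R/\Z$. Its image is dense. Approximating the images of the basis vectors, choose homomorphisms $\pi_\ell:\Z^d\to\ell^{-1}\Z/\Z$ that converge pointwise to $\pi$. For large $\ell$, the kernel $L_\ell$ of $\pi_\ell$ has index $\ell$, and the length of its shortest nonzero vector tends to infinity. A nonconstant configuration fixed by $L_\ell$ has an orbit of size $\ell$.

(1) The nonzero configurations with finite support are dense. Superimposing the $L_\ell$-translates of such a configuration, we obtain nonconstant points of $X$ that converge to it.

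(2) Choose $0<\varepsilon<1/4$ so that $\pi(v)\notin[-\varepsilon,\varepsilon]$ whenever $0<|v|\leq r_0$. The same then holds for $\pi_\ell$ when $\ell$ is large. Let $q_\ell$ have the symbol $*$ on $\pi_\ell^{-1}[0,\varepsilon]$ and $0$ elsewhere. This is a nonconstant point of $X$, and we put $Q_\ell=\Orb(q_\ell)$.

Let $z$ be a limit of points $\sigma^{v_i}q_{\ell_i}$. We may assume that $\pi_{\ell_i}(v_i)\to\theta$. Then $z(u)=*$ if $\theta+\pi(u)\in(0,\varepsilon)$, and $z(u)=0$ if $\theta+\pi(u)\notin[0,\varepsilon]$. For $v\neq0$, the open set $\{s\in(0,\varepsilon):s+\pi(v)\notin[0,\varepsilon]\}$ is nonempty, so it contains some $\theta+\pi(u)$. Then $z(u+v)\neq z(u)$. Hence $z$ is free.
\hfill$\square$

\medskip
The following fact is standard in the theory of almost-crystallographic groups. We include a proof.

\begin{lemma}\label{uniform}
Let $\Gamma$ be a finitely generated torsion-free group of growth $O(r^d)$. Then $\Gamma$ has a nilpotent normal subgroup of index at most $c_d=|GL_d(\Z/3\Z)|$.
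\end{lemma}

\noindent\textsf{Proof.}
By Gromov's theorem \cite{Gr}, $\Gamma$ has a nilpotent normal subgroup $N$ of finite index, say of class $s$. Let $N_i$ consist of the elements of $N$ that have a positive power in the $i$-th term of the lower central series. Then $N_1=N$ and $N_{s+1}=1$. Each $N_i/N_{i+1}$ is free abelian, and $(N_i/N_{i+1})\otimes\mathbb Q$ is a $\Gamma$-equivariant quotient of the $i$-th tensor power of $(N/N_2)\otimes\mathbb Q$. The rank $k$ of $N/N_2$ is at most $d$, by the growth bound.

Let $\Gamma_0\supset N$ be the kernel of the conjugation action $\Gamma\to GL_k(\Z)$. The image is finite, so by Minkowski's theorem it embeds in $GL_k(\Z/3\Z)$. The group $\Gamma_0$ acts trivially on every $N_i/N_{i+1}$. Hence the $s$-th term of its upper central series contains $N$ and has finite index. By Baer's theorem \cite[14.5.1]{R}, the $(s+1)$-th term of the lower central series of $\Gamma_0$ is then finite. It is trivial because $\Gamma$ is torsion-free.
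\hfill$\square$

\begin{lemma}\label{abelian}
Under either hypothesis of Theorem \ref{main}, the group $\Lambda$ is abelian.
\end{lemma}

\noindent\textsf{Proof.}
Recall some facts about a transitive permutation group of prime degree $\ell$. Every nontrivial normal subgroup is transitive. If the group is nilpotent, then its center is transitive, so the group is cyclic of order $\ell$. The normalizer of this cyclic group is the affine group of $\Z/\ell\Z$, and an affine map without fixed points is a translation.

Assume (b). Then $\Lambda$ acts on every orbit of prime size through a cyclic group. By Lemma \ref{primes}(1), every commutator fixes a dense set, so it is trivial.

Assume (a). Lemma \ref{primes}(2) and compactness give the following:
\begin{equation}\label{nofix}
\text{if $\lambda\neq1$, then $\lambda$ has no fixed point in $Q_\ell$ for all large $\ell$.}
\end{equation}
An element of prime order different from $\ell$ has a fixed point in $Q_\ell$. Therefore $\Lambda$ is torsion-free.

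Let $\lambda,\mu\neq1$, and let $\ell>c_d$ be so large that neither of them has a fixed point in $Q_\ell$. Choose a finitely generated subgroup $\Gamma$ that contains $\lambda,\mu$ and is transitive on $Q_\ell$. By Corollary \ref{growth} and Lemma \ref{uniform}, $\Gamma$ has a nilpotent normal subgroup $\Gamma_0$ of index less than $\ell$. This subgroup cannot act trivially on $Q_\ell$, so it acts as a cyclic group of order $\ell$. Thus $\lambda$ and $\mu$ act as affine maps without fixed points, that is, as translations. Their commutator fixes $Q_\ell$ pointwise for all large $\ell$, and it is trivial by (\ref{nofix}).
\hfill$\square$

\medskip\noindent{\bf Abelian groups acting on walls.}
From now on $\Lambda\subset[\sigma]$ is abelian and transitive on every orbit. Then all points of an orbit have the same stabilizer in $\Lambda$. We fix a periodic point $p\neq\zero$ and a primitive $\chi$, and use the notation $P,w,O,W,a,e$ of Section 2.

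\begin{lemma}\label{cycles}
If $\lambda\in\Lambda$ has infinite order as a permutation of $O$, then it has finitely many cycles in $O$, and their number is $|I_W(\lambda)|$.
\end{lemma}

\noindent\textsf{Proof.}
All cycles of $\lambda$ in $O$ are infinite. Since $\lambda$ commensurates $W$, the limits $b_\pm(x)=\lim_{n\to\pm\infty}1_W(\lambda^nx)$ exist. Every $\mu\in\Lambda$ commutes with $\lambda$ and commensurates $W$, so $b_\pm(\mu x)=b_\pm(x)$. Thus $b_+$ and $b_-$ are constants, and every cycle contributes $b_+-b_-$ to $I_W(\lambda)$.

Only finitely many cycles meet $\lambda^{-1}W\triangle W$, and $1_W$ is constant on each of the others. If $b_+=b_-$, then $W$ would be finite or cofinite, which it is not. Hence $|b_+-b_-|=1$, and the lemma follows.
\hfill$\square$

\begin{lemma}\label{torsion}
The group $\Lambda_0=\{\lambda\in\Lambda:\chi(\iota(\lambda))=0\}$ acts on $O$ through a finite group $H$ whose order divides $|P|$.
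\end{lemma}

\noindent\textsf{Proof.}
It suffices to prove this for every finitely generated subgroup $\Gamma\subset\Lambda_0$. Let $\Sigma$ be a finite symmetric generating set of $\Gamma$, and let $O'=O(p,-\chi)$. By Theorem \ref{index} and Lemma \ref{cycles}, every element of $\Gamma$ has finite order on $O$ and on $O'$. So $\Gamma$ acts on $O\cup O'$ through a finite group. We must show that $|\Gamma w|$ divides $|P|$.

The set $Z=O\cup O'\cup P\cup\{\zero\}$ is closed and invariant, and the points of $O\cup O'$ are isolated in it. Start with a clopen subset of $Z$ that contains $P$ but not $\zero$. Its $\Gamma$-saturation has only finitely many additional points, all isolated. Hence there is a clopen set $U\supset P$ with $\zero\notin U$ such that $U\cap Z$ is $\Gamma$-invariant. Choose also disjoint clopen sets $V_x$, $x\in\Gamma w$, with $V_x\cap Z=\{x\}$. The finitely many clopen sets
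\begin{equation}\label{bad}
\lambda U\triangle U,\qquad\lambda V_x\triangle V_{\lambda x}\qquad(\lambda\in\Sigma,\ x\in\Gamma w)
\end{equation}
are disjoint from $Z$.

Consider the slabs $y_n=p^{\{0\leq\chi\leq ne\}}$. Given a finite window, for large $n$ every translate of $y_n$ agrees on this window with a point of $Z$. So for large $n$ the orbit of $y_n$ avoids the sets (\ref{bad}). This has two consequences.

First, $\Gamma$ permutes the sets $V_x\cap\Orb(y_n)$ in the same way as it permutes the points $x$. As $y_n\to w$, we have $y_n\in V_w$ for large $n$. Therefore $\Stab_\Gamma(y_n)\subset\Stab_\Gamma(w)$. So the size of every finite $\Gamma$-orbit in $\Orb(y_n)$ is divisible by $|\Gamma w|$.

Second, the finite set $E_n=U\cap\Orb(y_n)$ is $\Gamma$-invariant. Hence $|\Gamma w|$ divides $|E_n|$.

For large $n$ we have $L(y_n)=L(w)$. Passing from $y_n$ to $y_{n+1}$ inserts $e$ levels in the middle of the slab. Each of them contributes $a$ points to the orbit, all lying in $U$. Thus $|E_{n+1}|-|E_n|=ae=|P|$, and $|\Gamma w|$ divides $|P|$.
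\hfill$\square$

\begin{lemma}\label{stab}
If $\lambda\in\Lambda$ fixes $p$, then $\chi(\iota(\lambda))\in\chi(L(p))$.
\end{lemma}

\noindent\textsf{Proof.}
Choose disjoint clopen neighborhoods $U_q$ of the points $q\in P$, none containing $\zero$, and put $W_q=U_q\cap O$. For $\mu\in\Lambda$, the clopen set $\mu U_q\triangle U_{\mu q}$ is disjoint from $P\cup\{\zero\}$. So $\mu W_q\triangle W_{\mu q}$ is finite.

Since $\lambda$ fixes all points of $P$, it commensurates every $W_q$. Since it commutes with $\mu$, we have $I_{W_q}(\lambda)=I_{\mu W_q}(\lambda)=I_{W_{\mu q}}(\lambda)$. By transitivity, these numbers do not depend on $q$. Summing over $q$ and using Theorem \ref{index}, we get
$$a\,\chi(\iota(\lambda))=I_W(\lambda)=|P|\,I_{W_p}(\lambda).$$
By (\ref{ae}), $\chi(\iota(\lambda))\in e\Z=\chi(L(p))$.
\hfill$\square$

\medskip\noindent\textsf{Proof of Theorem \ref{main}.}
By Lemma \ref{abelian}, $\Lambda$ is abelian. We first show that $\iota(\Lambda)=\Z^d$.

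Fix a primitive $\chi$ and a periodic $p\neq\zero$. Since $O$ is infinite, Lemma \ref{torsion} implies that $\Lambda\neq\Lambda_0$. So $\chi(\iota(\Lambda))=k\Z$ for some $k\geq1$. Take $\lambda$ with $\chi(\iota(\lambda))=k$. Then $I_W(\lambda)=ak\neq0$, so $\lambda$ has infinite order on $O$. By Lemma \ref{cycles}, it has $ak$ cycles there. On the other hand, the image of $\Lambda$ among the permutations of $O$ is $H\times\langle\lambda\rangle$, and it acts simply transitively. Hence $ak=|H|$.

By Lemma \ref{torsion}, $ak$ divides $ae$, so $k$ divides $e$. For the point $p_\ell$ from the proof of Theorem \ref{index} we have $e=\ell$. As $k$ does not depend on $p$, it follows that $k=1$. Thus $\chi(\iota(\Lambda))=\Z$ for every primitive $\chi$. Choosing a basis of $\Z^d$ adapted to the subgroup $\iota(\Lambda)$, we conclude that $\iota(\Lambda)=\Z^d$.

Now let $p\neq\zero$ be periodic. Apply Lemma \ref{stab} to the coordinate functionals of a basis adapted to $L(p)$. We get $\Stab_\Lambda(p)\subset\Lambda\cap\iota^{-1}(L(p))$. Both subgroups have index $|\Orb(p)|$ in $\Lambda$, the second because $\iota$ maps $\Lambda$ onto $\Z^d$. So they are equal. The same is obvious for $p=\zero$.

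In particular, $\Lambda\cap\ker\iota$ fixes every periodic point. These points are dense, so $\iota$ is injective on $\Lambda$.
\hfill$\square$

\section{Shifts with the orbits of a single homeomorphism}

A group is \emph{virtually indicable} if some subgroup of finite index maps onto $\Z$. All infinite finitely generated elementary amenable groups have this property. Kang and Jackson \cite[Question 2.9]{K-J} also ask whether continuous zero-dimensional actions of amenable groups have the orbits of a homeomorphism. Among virtually indicable groups, this fails on a Cantor set for every group except $\Z$.

\begin{theorem}\label{single}
Let $G$ be a countable virtually indicable group. The full shift $\{0,1\}^G$ is orbit equivalent to a homeomorphism if and only if $G\cong\Z$.
\end{theorem}

\noindent\textsf{Proof.}
Suppose that $G\not\cong\Z$ and that a homeomorphism $T$ has the same orbits as the shift. Let $H$ have finite index in $G$, and let $\chi:H\to\Z$ be onto. If $\ker\chi$ is trivial, then $G$ is virtually cyclic, so it has a finite normal subgroup with quotient $\Z$ or the infinite dihedral group $D_\infty$. If this finite subgroup is nontrivial, we can choose $H$ and $\chi$ again so that it lies in $\ker\chi$. Thus we may assume that either $\ker\chi\neq1$ or $G=D_\infty$.

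Fix representatives $t$ of the cosets $tH$, and put $\eta(th)=\chi(h)$. For each $u\in G$, the difference $\eta(ug)-\eta(g)$ is bounded in $g$. Let $w$ be the indicator of $\{\eta\geq0\}$. It is fixed by $\ker\chi$, so there are finitely many points $gw$ for each value of $\eta(g)$. These points tend to the constant configurations $\one$ and $\zero$ as $\eta(g)\to+\infty$ and $\eta(g)\to-\infty$, respectively.

The set $Gw$ is a single $T$-orbit. As in Section 2, $T$ commensurates its subset $\{gw:\eta(g)\geq0\}$, which is neither finite nor cofinite. After replacing $T$ by $T^{-1}$ if necessary, we therefore have $T^nw\to\one$ and $T^{-n}w\to\zero$ as $n\to\infty$.

Let $z$ be the configuration that has $0$ at the identity and $1$ elsewhere. The set $Z=Gw\cup Gz\cup\{\zero,\one\}$ is closed and invariant. Its subset
$$C=\{T^nw:n\geq0\}\cup Gz\cup\{\one\}$$
is clopen in $Z$, and $TC\subset C$. Choose a clopen set $U$ with $U\cap Z=C$. Then the clopen set $U\setminus T^{-1}U$ is disjoint from $Z$, and $U\setminus TU$ is a neighborhood of $w$. An orbit that stays sufficiently close to $Z$ never leaves $U$ after entering it. Hence it has at most one point in $U\setminus TU$. We construct orbits that contradict this.

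Suppose that $1\neq k\in\ker\chi$. Let $y$ be obtained from $w$ by changing the symbol at a single element $g_0$, with $\eta(g_0)$ large. On any prescribed finite window, every translate of $y$ agrees with a point of $Z$. The points $y$ and $ky$ are distinct, and both are close to $w$.

Suppose that $G=D_\infty=\langle s,\rho\mid\rho^2=(\rho s)^2=1\rangle$. We may take $\eta(s^j)=\eta(\rho s^j)=j$. Let $y$ be the indicator of $\{0\leq\eta\leq3n\}\setminus\{s^n\}$, with $n$ large. Since $\eta(g\rho s^{3n})=3n-\eta(g)$, the indicator of $\{\eta\leq3n\}$ belongs to $Gw$. So the orbit of $y$ again stays close to $Z$. The points $y$ and $\rho s^{3n}y$ are distinct, and both are close to $w$.

In both cases we obtain a contradiction. The converse is obvious.
\hfill$\square$

\end{document}
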